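# The exact memory cost of near-optimal synthesis in probabilistic environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Henzinger, Jobstmann and Singh synthesize systems that satisfy a parity specification almost surely and optimize an expected mean payoff. Their finite-state $\varepsilon$-optimal systems have $\Omega(1/\varepsilon)$ states. We construct deterministic systems with $O(\log(1/\varepsilon))$ states, in time polynomial in the input and the bit length of $\varepsilon$. The leading constant is optimal in the worst case.

More generally, we determine the trade-off between memory and value in every mean-payoff parity Markov decision process (MDP). The loss with $m$ memory states is either zero or $\Theta(\rho^m m^{-\theta})$, where $\rho$ is rational and $\theta\in\{0,1\}$. Both parameters come from a cycle-packing problem and are computable in polynomial time. We also classify the possible rates when the specification must hold surely.

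## 1. Introduction

### 1.1 The problem and previous results

An instance of the synthesis problem of [1] consists of a deterministic parity automaton $\mathcal A$, a deterministic mean-payoff automaton $\mathcal B$, and a labeled Markov chain $G$ that generates the inputs. As in [1], $G$ is deterministic and complete: each state has exactly one successor per input letter, and that successor has positive probability. The goal is a deterministic Mealy machine that satisfies $\mathcal A$ almost surely and maximizes the expected value of $\mathcal B$.

The main theorem of [1] (Theorem 3) has three parts:

- An optimal machine, possibly with an unbounded counter, can be constructed in polynomial time.
- The existence of an optimal finite machine is decidable in polynomial time.
- Finite $\varepsilon$-optimal machines can always be constructed.

The last construction counts to $\Omega(1/\varepsilon)$. Its number of states is therefore exponential in the bit length of $\varepsilon$.

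The closest later results are these.

- Almost-sure mean-payoff parity thresholds in MDPs are decidable in polynomial time [2, 3]. For "parity and positive mean payoff", deterministic strategies need exponential memory in the worst case, and this suffices (Gimbert, Oualhadj and Paul [3]).
- Randomized strategies avoid this cost (Křetínský [4]; Dantam and Mayr [5]). They are not deterministic systems.
- An $m$-memory strategy visits each recurrent state with frequency at least $2^{-O(m)}$ (see [4, Example 2]). This yields only an exponentially small lower bound on the loss, far from the $O(1/m)$ upper bound of [1].
- For sure satisfaction, Almagor, Kupferman and Velner [6] compute the supremum over finite-memory strategies. Yamauchi and Tei [7] study its exact attainment in stochastic games, for rewards determined by the set of recurring states.

We close the gap between $2^{-O(m)}$ and $O(1/m)$ on every instance. To my knowledge, Theorems A, B and C below are new.

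### 1.2 Model

An MDP $M$ has a set $S$ of $n$ states, an initial state $s_0$, and a priority for each state. Each action $a$ has a source $s(a)$, a rational reward $r(a)$, and a rational distribution $P(\cdot\mid a)$ on $S$. Every state has at least one action, and there are finitely many actions. An *edge* is a pair $(a,t)$ with $P(t\mid a)>0$; it leads from $s(a)$ to $t$.

Let $|M|$ be the bit size of $M$ and $\eta$ its least positive probability. Put
$$W=\max(1,\ \max r-\min r),\qquad H=n\eta^{-n}.$$

A play satisfies *parity* if the least priority seen infinitely often is even. A strategy is *valid* if it satisfies parity almost surely. Its *value* is the expected $\liminf$ of the average reward. We assume that a valid strategy exists. Let $v^*$ be the supremum of the values of all valid strategies, allowing randomization and infinite memory.

A *controller* is a finite set of nodes. Each node $x$ has an action $a(x)$ and *lies over* the source of that action. For each edge $(a(x),t)$, it has one successor node over $t$. There is an initial node over $s_0$. A controller is thus a finite Markov chain.

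The *width* of a controller is the largest number of nodes over one state. Controllers of width at most $m$ are exactly the deterministic strategies with $m$ memory states, updated on observed edges as in [5, 7]. Define
$$L(m)=v^*-\max\{\text{value of a valid controller of width}\le m\}.$$

### 1.3 Results

In Theorem A, the parameters refer to the usual product MDP of the instance (Section 6), which has $n=|G||\mathcal A||\mathcal B|+1$ states. Let $h\le n$ be the number of its maximal end components.

**Theorem A (systems).** Consider a realizable instance with $\kappa\ge2$ input letters.

1. For every rational $\varepsilon\in(0,1)$ there is a deterministic Mealy machine that satisfies $\mathcal A$ almost surely, is $\varepsilon$-optimal, and has at most
$$2n+h\left\lceil\log_\kappa(3WH/\varepsilon)\right\rceil$$
states. It can be constructed in time polynomial in the instance and the bit length of $\varepsilon$.
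2. On every instance with no optimal finite machine, the smallest valid $\varepsilon$-optimal machine has $\Theta(\log(1/\varepsilon))$ states.
3. For all $\kappa\ge 2$ and $h\ge1$, there is an instance on which $h\log_\kappa(1/\varepsilon)-O(1)$ states are necessary.

**Theorem B (exact rate).** Given any MDP $M$, one can compute in polynomial time a rational $\rho\in[0,\tfrac12]\cup\{1\}$ and $\theta\in\{0,1\}$, with $\theta=1$ if $\rho=1$, such that
$$C^{-1}\,\frac{\rho^m}{m^\theta}\ \le\ L(m)\ \le\ C\,\frac{\rho^m}{m^\theta},\qquad C=2^{\mathrm{poly}(|M|)}.$$
The lower bound holds for all $m\ge1$. The upper bound holds for $m\ge m_0:=2(n^2+n+2)$, and a controller attaining it can be constructed in time polynomial in $|M|$ and $m$. If $\rho=0$, a controller of width one is optimal.

**Corollary.** Let $m(\varepsilon)$ be the least width of a valid $\varepsilon$-optimal controller.

1. If $\rho=0$, then $m(\varepsilon)=1$. If $\rho=1$, then $m(\varepsilon)=\Theta(1/\varepsilon)$. Otherwise, as $\varepsilon\to0$,
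$$m(\varepsilon)=\frac{\ln(1/\varepsilon)-\theta\ln\ln(1/\varepsilon)}{\ln(1/\rho)}+O(1).$$
2. If $\rho<1$, a valid $\varepsilon$-optimal controller of width at most $m(\varepsilon)+\mathrm{poly}(|M|)$ can be constructed in time polynomial in $|M|$ and the bit length of $\varepsilon$.
3. Suppose every cycle of $M$ has an edge of probability less than one. If "parity and positive mean payoff" can be won almost surely, then a deterministic strategy with polynomial memory wins it. So the exponential lower bound of [3] does not hold for such MDPs.

Call a controller *sure* if every infinite path from its initial node satisfies parity. Assume one exists. Let $v^{\rm s}$ be the supremum of the values of sure controllers; this is the finite-memory value of [6]. Let $L^{\rm s}(m)$ be $v^{\rm s}$ minus the best value of a sure controller of width at most $m$.

**Theorem C (sure satisfaction).** For every such MDP, exactly one of the following holds: $L^{\rm s}(m)=0$ for all large $m$; $L^{\rm s}(m)=2^{-\Theta(m)}$; or $L^{\rm s}(m)=\Theta(1/m)$.

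### 1.4 Idea of the proof

As in [1], the controller alternates between earning reward and visiting a good priority. We trigger the visit by a rare sequence of random transitions instead of a step counter. Using long runs of observations in place of coin flips is a known device in finite-memory statistics; see [8, 9].

Here the rare sequence must be awaited without losing any reward, and it must use the $m$ nodes over each state as efficiently as possible. This leads to a cycle-packing problem. The same packing problem bounds every other controller.

## 2. Preliminaries

We write $X\lesssim Y$ if $X\le2^{\mathrm{poly}(|M|)}Y$ for a fixed polynomial. The factor never depends on $m$ or $\varepsilon$. A positive rational of polynomial bit size is $\gtrsim1$. We use the following standard facts [10, 11].

**End components.** An *end component* (EC) is a nonempty set $U$ of actions whose edges stay in the set $S(U)$ of their sources and make $S(U)$ strongly connected. It is *good* if its least priority is even. The maximal ECs (MECs) inside any set of actions are state-disjoint and computable in polynomial time. Under every strategy, the actions played infinitely often almost surely form an EC.

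To *steer* to a target inside $U$, play at each non-target state a fixed action of $U$ that starts a shortest path to the target. The target is reached within $n$ steps with probability at least $\eta^n$, so the expected time is at most $H$.

**Frequencies.** Let $F(U)$ be the polytope of probability vectors $x$ on $U$ that satisfy
$$\sum_{a:\,s(a)=s}x_a=\sum_a x_aP(s\mid a)\qquad(s\in S).\tag{1}$$
The support of any nonnegative solution of (1) is a union of ECs. Put $g(U)=\max_{x\in F(U)}r\cdot x$.

Let $B$ be a bottom strongly connected component (BSCC) of a controller. Its actions form an EC. If they lie in $U$, the stationary distribution of $B$ projects to some $x\in F(U)$. The mean payoff in $B$ is almost surely $\mathrm{gain}(B):=r\cdot x$.

**Stopping problems.** Let $\mathcal F$ be a family of ECs with payoffs $\psi(U)$. A stopping policy plays in $M$ and may, at a state of any $U\in\mathcal F$, stop with payoff $\psi(U)$. It is *proper* if it stops almost surely. Let $V(\mathcal F,\psi)$ be the best expected payoff of a proper policy from $s_0$, or $-\infty$ if there is none.

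Restricting to the states that admit a proper policy, and shifting the payoffs to be positive, turns this into weighted reachability. Hence one deterministic memoryless proper policy is optimal from all these states, and it can be computed in polynomial time. Its stopping probabilities are rationals of bit size polynomial in $|M|$, whatever $\psi$ is.

**The family $\mathcal U$.** As in [1], for each even priority $d$, take the MECs of the set of actions whose sources have priority at least $d$. Keep those that contain a state of priority $d$. The resulting family $\mathcal U$ has at most $n$ members. Every good EC lies in a member of $\mathcal U$ with the same least priority.

The next lemma is essentially in [1].

**Lemma 1.** $v^*\le V(\mathcal U,g)$.

*Proof.* Fix a valid strategy. Almost surely the play eventually uses only actions of some $U\in\mathcal U$. By the strong law for martingales with bounded increments, all limit points of the empirical action frequencies almost surely satisfy (1). So the mean payoff is at most $g(U)$.

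Every state reached with positive probability admits a proper stopping policy. The stopping value of the current state is therefore a bounded supermartingale. Its limit is at least $g(U)$, since the play eventually stays in $S(U)$. Take expectations. ∎

## 3. Critical classes and cycle packings

Fix an EC $U$. An action of $U$ is *critical* if it has positive frequency in some maximizer of $r\cdot x$ over $F(U)$. The critical actions can be found by linear programming. They form a union of ECs, so they are partitioned by their MECs. We call these MECs the *critical classes* of $U$.

For $x\in F(U)$, let $\nu(x)$ be the total frequency of the non-critical actions.

**Lemma 2.** For all $x\in F(U)$, we have $\nu(x)\lesssim g(U)-r\cdot x\lesssim\nu(x)$.

*Proof.* If $r\cdot x=g(U)$, then $\nu(x)=0$ by definition. Conversely, suppose $\nu(x)=0$. By averaging, there is a maximizer $x^*$ that is positive on all critical actions. For small $\delta>0$, the vector $x^*+\delta(x^*-x)$ lies in $F(U)$. This forces $r\cdot x=g(U)$.

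So the two nonnegative affine functions $\nu(x)$ and $g(U)-r\cdot x$ vanish at the same vertices of $F(U)$. At every other vertex both are positive rationals of polynomial bit size. The inequalities hold at all vertices, and hence on $F(U)$. ∎

Now fix a critical class $K$. Give each edge $(a,t)$ of $K$ the *weight* $1/P(t\mid a)$. The weight of a walk, or of a multiset of edges, is the product of its edge weights. Cycles are simple, and loops count as cycles.

- A *packing* is a possibly empty set of state-disjoint cycles of $K$.
- $R_K$ is the maximum weight of a packing. Thus $1\le R_K\le\eta^{-n}$.
- A state of $K$ is *essential* if every maximum packing covers it.
- $\theta_K=1$ if some cycle of $K$ consists of inessential states, and $\theta_K=0$ otherwise.

The *rate* of $K$ is
$$f_K(m)=R_K^{-m}\,m^{-\theta_K}.$$

These data are computable in polynomial time. After adding a dummy loop of weight 1 at each state, packings correspond to perfect matchings between two copies of $S(K)$. Run the shortest augmenting path algorithm with products in place of sums. Every number it handles is a product of polynomially many weights and their inverses. A state is essential exactly when deleting it lowers the optimum. Finally, $\theta_K$ is found by a cycle test.

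**Lemma 3.** Take a multiset of cycles of $K$ such that each state lies on at most $m$ of them. Their edges can be redistributed into $m$ packings. A state lying on $k$ of the cycles is covered by exactly $k$ of these packings.

*Proof.* Add dummy loops until every state has in-degree and out-degree $m$. This gives an $m$-regular bipartite multigraph on two copies of $S(K)$. By Kőnig's theorem, it splits into $m$ perfect matchings. Remove the dummy loops. ∎

**Lemma 4.** Write $R=R_K$.

1. A walk in $K$ that leaves each state at most $m$ times has weight at most $\eta^{-n}R^m$. If it also leaves some essential state at most $k$ times, its weight is at most $\eta^{-n}R^m\gamma^{m-k}$. Here $\gamma\in(0,1)$ depends only on $K$, and $1-\gamma\gtrsim1$. (Taking a loop counts as leaving.)
2. On a cycle of inessential states, every edge has probability one.
3. If every edge of $K$ has probability one, then $R=1$ and $\theta_K=1$. Otherwise $R\ge2$.

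*Proof.* (1) Decompose the walk into cycles and one simple path. The path has weight at most $\eta^{-n}$. Lemma 3 turns the cycles into $m$ packings, which gives the first bound.

If there is an essential state, the empty packing is not maximum. Let $\gamma R$ be the largest weight of a non-maximum packing. Packing weights have polynomial bit size, so $1-\gamma\gtrsim1$. At least $m-k$ of the $m$ packings miss the given essential state, and each of these has weight at most $\gamma R$.

(2) Let the cycle $Z$ have $k$ states. For each of them, choose a maximum packing that misses it. In these $k$ packings together with $Z$, every state lies on at most $k$ cycles. Lemma 3 gives $R^k\cdot\mathrm{weight}(Z)\le R^k$, so $Z$ has weight one.

(3) In the first case the empty packing is maximum, so all states are inessential. Otherwise some action has at least two successors, so some edge has probability at most $1/2$. This edge lies on a cycle, because $K$ is strongly connected. ∎

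We order these rates, together with the zero function, by their eventual size, and write $\preceq$ for this total order. Then
$$f\preceq f'\quad\Longrightarrow\quad f(m)\lesssim f'(m)\ \text{ for all }m\ge1.\tag{2}$$
Indeed, if the bases are equal, then $f\le f'$ pointwise. If the ratio of the bases is $q<1$, then $f/f'\le mq^m\le1/(1-q)\lesssim1$.

For $U\in\mathcal U$, define $f_U=0$ if some critical class of $U$ contains a state of the least priority of $U$. Otherwise, let $f_U$ be the $\preceq$-least rate of a critical class of $U$.

## 4. The loss inside one end component

### 4.1 Lower bound

**Lemma 5.** Let $U\in\mathcal U$. Let $B$ be a BSCC of a controller of width at most $m$. Suppose the actions of $B$ lie in $U$, and $B$ has the same least priority as $U$. Then
$$g(U)-\mathrm{gain}(B)\gtrsim f_U(m).$$

*Proof.* We may assume $f_U\ne0$. Let $\pi$ be the stationary distribution of $B$, and let $N$ be the set of its nodes with non-critical actions. A node of least priority lies over no critical class, so $N\neq\emptyset$. By Lemma 2, it suffices to prove $\pi(N)\gtrsim f_U(m)$.

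Let $s$ be a state of a critical class $K$. List the nodes of $B\setminus N$ over $s$ as $x_1,\dots,x_j$, where $j\le m$, in nondecreasing order of graph distance to $N$. Take a shortest path from $x_k$ to $N$.

All nodes of this path except the last play critical actions. Critical classes are closed and state-disjoint, so the path projects to a walk in $K$. Its nodes are distinct, so the walk leaves each state at most $m$ times. The distance to $N$ decreases strictly along the path, so the walk leaves $s$ at most $k$ times.

By stationarity, $\pi(N)$ is at least $\pi(x_k)$ times the probability of this path. That is, $\pi(x_k)$ is at most $\pi(N)$ times the weight of the walk. Apply Lemma 4(1) and sum over $k$:
$$\sum_{k=1}^j\pi(x_k)\ \le\ \pi(N)\,\eta^{-n}R_K^m\cdot
\begin{cases}m&\text{always},\\ 1/(1-\gamma)&\text{if $s$ is essential}.\end{cases}\tag{3}$$

Call a node of $B$ *marked* if one of the following holds:

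- it lies in $N$;
- it plays an action of a class $K$ with $\theta_K=1$;
- it plays an action of a class $K$ at an essential state of $K$.

By (3) and (2),
$$\pi(\text{marked})\ \lesssim\ \pi(N)\max_K\frac1{f_K(m)}\ \lesssim\ \frac{\pi(N)}{f_U(m)}.$$

A path of $n+1$ unmarked nodes would stay among the inessential states of a single class with $\theta_K=0$. It would repeat a state and so produce a cycle of inessential states, which is impossible. Hence every path of $n+1$ nodes contains a marked node. By stationarity and a union bound, $\pi(\text{marked})\ge1/(n+1)$. The lemma follows. ∎

### 4.2 Upper bound

A *module* for $U$ is a controller without a distinguished initial node that uses only actions of $U$ and has a node over every state of $U$. It has *loss at most* $\delta$ if, from every node, parity holds and the mean payoff is at least $g(U)-\delta$, both almost surely.

If $f_U=0$, there is a module of width one and loss zero. Take a critical class $K$ containing a state $z$ of the least priority of $U$. Outside $S(K)$, steer to $S(K)$. Inside $S(K)$, steer to $z$ within $K$, and at $z$ play any action of $K$. The unique BSCC contains $z$ and uses only critical actions. By Lemma 2, its gain is $g(U)$.

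**Lemma 6.** Let $U\in\mathcal U$ with $f_U\ne0$. Let $e_1\cdots e_\ell$, with $\ell\ge1$, be a walk of weight $w$ in a critical class $K$ of $U$. Suppose its first $j\ge0$ edges have probability one. Then there is a module for $U$ with loss at most
$$\frac{3WH}{w\,\max(j,1)}.$$
It has one node over the source of $e_i$ for each $i$, and at most two further nodes over each state.

*Proof.* Let $b$ be the source of $e_1$, and let $z$ be a state of least priority in $U$. The module has three kinds of nodes.

- *Track nodes* $T_1,\dots,T_\ell$. Node $T_i$ plays the action of $e_i$. Let $t$ be the resulting state. If the edge taken is not $e_i$, go to $\mathrm{Ret}(t)$. If it is $e_i$, go to $T_{i+1}$ when $i<\ell$, and to $\mathrm{Vis}(t)$ when $i=\ell$.
- *Return nodes* $\mathrm{Ret}(s)$. They steer to $S(K)$ within $U$, and on $S(K)$ they steer to $b$ within $K$. Their successors are return nodes. We identify $\mathrm{Ret}(b)$ with $T_1$.
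- *Visit nodes* $\mathrm{Vis}(s)$. They steer to $z$ within $U$. Their successors are visit nodes. We identify $\mathrm{Vis}(z)$ with $\mathrm{Ret}(z)$.

Every node can reach $T_1$, and $T_1$ can reach $\mathrm{Ret}(z)$. So there is a unique BSCC, and it contains a node over $z$. Parity therefore holds almost surely. A return phase and a visit phase each take expected time at most $H$.

Consider one excursion from $T_1$ back to $T_1$. Let $\tau$ be its length, and let $\Lambda$ be the sum of $g(U)-r(a)$ over its steps. By the renewal-reward theorem, the gain is $g(U)-\mathbb E\Lambda/\mathbb E\tau$. Clearly $\tau\ge\max(j,1)$.

To bound $\mathbb E\Lambda$, compare with the variant that goes to $\mathrm{Ret}(t)$ instead of $\mathrm{Vis}(t)$ on completing the track. From $T_1$, the variant uses only actions of $K$. By Lemma 2 its gain is $g(U)$, so its excursion sum $\Lambda'$ has expectation zero.

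The two excursions coincide unless the track is completed, which happens with probability $1/w$. In that case their remaining expected lengths are at most $2H$ and $H$, respectively. Each summand has absolute value at most $W$. Hence $\mathbb E\Lambda=\mathbb E\Lambda-\mathbb E\Lambda'\le3WH/w$. ∎

**Lemma 7.** For $U\in\mathcal U$ and $m\ge m_0$, there is a module of width at most $m$ and loss $\lesssim f_U(m)$. It can be constructed in time polynomial in $|M|$ and $m$.

*Proof.* We may assume $f_U=f_K\ne0$ for a critical class $K$. Choose a list of cycles as follows.

- If $\theta_K=0$, put $k=1$ and list the cycles of one maximum packing. This packing is nonempty, since otherwise all states would be inessential.
- If $\theta_K=1$, take a cycle $Z$ of inessential states, and let $k$ be its length. List $Z$ first. Then, for each state of $Z$, list the cycles of a maximum packing that misses this state.

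In both cases every state lies on at most $k$ listed cycles. The list has total weight $R_K^k$ and at most $n^2+1$ entries.

Put $J=\lfloor(m-n^2-2)/k\rfloor$. Then $kJ\ge m-n^2-n-2\ge m/2$. Form a walk that goes $J$ times around each listed cycle in turn, joining consecutive cycles by simple paths in $K$.

This walk leaves each state at most $kJ+n^2\le m-2$ times. Its weight is at least $R_K^{kJ}\gtrsim R_K^m$. If $\theta_K=1$, its first $kJ\ge m/2$ edges have probability one, by Lemma 4(2). Now apply Lemma 6. ∎

## 5. Proof of Theorem B and the Corollary

To preserve the exponent, we must combine modules without adding their widths.

**Lemma 8.** Let $\mathcal F\subseteq\mathcal U$ with $V(\mathcal F,g)>-\infty$. Suppose each member of $\mathcal F$ has a module of loss at most $\delta$. Then a valid controller of value at least $V(\mathcal F,g)-\delta$ can be constructed in polynomial time. It consists of at most one of these modules in each MEC of $M$, and at most one node over each state outside the chosen modules. It enters a module almost surely.

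*Proof.* The states of a MEC can reach each other almost surely, so the stopping value is constant on each MEC. Take a deterministic memoryless proper policy $\sigma$ that is optimal from every state admitting a proper policy. In each MEC in which $\sigma$ stops somewhere, select one $U\in\mathcal F$ at which it stops. The stopping value on that MEC is $g(U)$.

Follow $\sigma$ until one of these MECs is entered. This happens no later than $\sigma$ stops. By the Markov property, the expected stopping value at the moment of entry is $V(\mathcal F,g)$. Then steer inside the MEC to its selected $U$, and enter the module of $U$ on reaching $S(U)$. ∎

**Proof of Theorem B.** For a rate $f$, let $\mathcal U_f=\{U\in\mathcal U:f_U\preceq f\}$. Among the at most $n$ rates $f_U$, let $f$ be the least one such that
$$V(\mathcal U_f,g)=V(\mathcal U,g).$$
Write $f(m)=\rho^mm^{-\theta}$, with $\rho=\theta=0$ if $f=0$. All this takes polynomial time. Lemma 4(3) gives the stated restrictions on $\rho$ and $\theta$. In particular, $f(m)\to0$.

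*Upper bound.* Apply Lemmas 7 and 8 to $\mathcal U_f$, and use (2). For $m\ge m_0$ this gives a valid controller of width at most $m$ and value at least $V(\mathcal U,g)-Cf(m)$. Together with Lemma 1, this shows that $v^*=V(\mathcal U,g)$ and $L(m)\le Cf(m)$. If $f=0$, the modules have width one and loss zero, so we obtain an optimal controller of width one.

*Lower bound.* Take a valid controller of width at most $m$. The actions of each reachable BSCC $B$ form a good EC. This EC lies in some $U\in\mathcal U$ with the same least priority. By Lemma 5, for some $c\gtrsim1$,
$$\mathrm{gain}(B)\le\psi(U):=g(U)-c\,f_U(m).$$

Running the controller and stopping when a BSCC is entered is a proper stopping policy. So the value of the controller is at most $V(\mathcal U,\psi)$. Let $(p_U)$ be the stopping probabilities of an optimal deterministic memoryless proper policy for $\psi$. Then
$$L(m)\ \ge\ \Big(v^*-\sum_Up_U\,g(U)\Big)+c\sum_Up_U\,f_U(m).\tag{4}$$

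Both terms are nonnegative. The first is a rational of polynomial bit size. If it is positive, then $L(m)\gtrsim1\ge f(m)$.

If it is zero, the policy is optimal for $g$. By minimality of $f$, some $U$ has $p_U>0$ and $f_U\succeq f$. Since $p_U\gtrsim1$, the second term is $\gtrsim f(m)$ by (2). ∎

**Proof of the Corollary.** (1) The cases $\rho=0$ and $\rho=1$ are immediate. Otherwise, Theorem B gives
$$m(\varepsilon)\ln(1/\rho)+\theta\ln m(\varepsilon)=\ln(1/\varepsilon)+O(1).$$
Hence $\ln m(\varepsilon)=\ln\ln(1/\varepsilon)+O(1)$, and the formula follows.

(2) Take the least $m\ge m_0$ with $Cf(m)\le\varepsilon$. Since $f(m+1)\le f(m)/2$, this $m$ is polynomial in $|M|$ and $\log(1/\varepsilon)$. The lower bound gives $f(m(\varepsilon))\le C\varepsilon$. Therefore $m\le\max(m_0,\ m(\varepsilon)+\lceil2\log_2C\rceil)$.

(3) By the first paragraph of the proof of Lemma 1, a winning strategy almost surely reaches a member of $\mathcal F=\{U\in\mathcal U:g(U)>0\}$. Every member has $g(U)\gtrsim1$. By Lemma 4(3), every $f_U(m)$ is at most $2^{-m}$. So for some $m=\mathrm{poly}(|M|)$, the modules of Lemma 7 for $\mathcal F$ all have positive mean payoff almost surely. Combine them by Lemma 8. ∎

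**Example.** All three kinds of nonzero rate occur with three states. Let $u,v$ have priority 1 and let $z$ have priority 0. The only action at $u$ has reward 1; it stays at $u$ with probability $p<1$ and otherwise moves to $v$. There are deterministic actions $v\to u$ and $v\to v$ of reward 1, and $v\to z$ and $z\to u$ of reward 0.

The reward-1 actions form the only critical class. For $p>0$, the loop at $u$ has weight $1/p$, the cycle $uvu$ has weight $1/(1-p)$, and the loop at $v$ has weight 1. So $v$ is inessential exactly when $p\le1/2$. Therefore
$$L(m)=\begin{cases}\Theta(1/m)&p=0,\\ \Theta(p^m/m)&0<p\le1/2,\\ \Theta((1-p)^m)&1/2<p<1.\end{cases}$$

## 6. Proof of Theorem A

The product MDP has states $(e,q,q')$. Here $e$ is a state of $G$, whose label is the current input, and $q,q'$ are states of $\mathcal A,\mathcal B$. The priority is that of $q$. The actions at a state are the output letters. An action collects the reward of $\mathcal B$, advances both automata, and draws the next state of $G$. One extra initial state draws the first input. Every action has exactly $\kappa$ edges, one for each input letter.

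A controller with $N$ nodes gives a Mealy machine with $N$ states. On reading a letter, the machine follows the corresponding edge and outputs the action of the new node.

Conversely, a Mealy machine with $N$ states gives a controller of width at most $N$. Its nodes pair an MDP state with the machine state before the current input is read.

Both translations preserve validity and value. Since controllers approach $v^*$, the optimum over all machines is $v^*$.

**Part 1.** Put $\ell=\lceil\log_\kappa(3WH/\varepsilon)\rceil$. Every action has an edge of probability at most $1/\kappa$. So every critical class contains a walk of length $\ell$ and weight at least $\kappa^\ell$, which can be found greedily.

By Lemma 6, or by the width-one module when $f_U=0$, each $U\in\mathcal U$ has a module with loss at most $\varepsilon$ and at most $2|S(U)|+\ell$ nodes. Lemma 8, applied to $\mathcal U$, gives a valid $\varepsilon$-optimal controller with at most $2n+h\ell$ nodes. Since $\log H=\log n+n\log(1/\eta)$, the construction takes polynomial time.

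**Part 2.** If no finite machine is optimal, then $\rho>0$. No edge has probability one, so Lemma 4 gives $\rho\le1/2$ and $\theta=0$. A valid $\varepsilon$-optimal machine with $N$ states satisfies $C^{-1}\rho^N\le L(N)\le\varepsilon$. Hence $N=\Omega(\log(1/\varepsilon))$. Part 1 gives the matching upper bound.

**Part 3.** Let the inputs be independent and uniform, and let the output letters include $0,1,\dots,h$. The specification is "output 0 infinitely often". The automaton $\mathcal B$ uses a fixed number of initial input letters to select an index $j\in\{1,\dots,h\}$, each with probability at least some $\delta>0$. From then on it pays 1 for output $j$ and 0 for any other output. The product has $h$ MECs, and $v^*=1$.

Take a valid $\varepsilon$-optimal machine with $\varepsilon<\delta/2$, and view it as a Markov chain on its own states. Conditioned on the selection of $j$, the expected frequency of outputs other than $j$ is at most $\varepsilon/\delta$. So in some reachable BSCC $B_j$, this frequency is at most $\varepsilon/\delta<1/2$. The $B_j$ have different majority outputs, so they are disjoint.

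By validity, some state $y\in B_j$ has a transition with output 0. Order the states of $B_j$ by distance to $y$, and let $\pi$ be the stationary distribution. The $i$-th state is at distance at most $i-1$, so its stationary probability is at most $\kappa^{i-1}\pi(y)$. Summing gives $\pi(y)\ge\kappa^{-|B_j|}$.

Output 0 therefore has frequency at least $\kappa^{-|B_j|-1}$ in $B_j$. It follows that $|B_j|\ge\log_\kappa(\delta/\varepsilon)-1$. Sum over $j$. ∎

## 7. Proof of Theorem C

In this section, constants may depend arbitrarily on $M$, and controllers are trimmed to their reachable nodes. In a sure controller every cycle has even least priority. The key step is that this restriction can limit waiting times to be linear in the memory.

**Lemma 9.** Let $D$ be a set of actions that contains no good EC. There is a constant $c_D$ with the following property. If $X$ is a set of nodes of a sure controller, all with actions in $D$, then the expected time to leave $X$ from any node of $X$ is at most $c_D|X|$.

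*Proof.* We use induction on $|D|$; the empty case is trivial. Let $D_1,\dots,D_k$ be the MECs inside $D$, and let $D_0$ consist of the remaining actions.

Every nonnegative solution of (1) supported on $D$ vanishes on $D_0$. By linear programming duality, there is $\varphi:S\to\mathbb R$ with
$$\varphi(s(a))-\sum_tP(t\mid a)\varphi(t)\ \ge\ \mathbf 1[a\in D_0]\qquad(a\in D).$$
So the expected number of $D_0$-steps before leaving $X$ is at most $c_0=\max\varphi-\min\varphi$. These steps split the rest of the stay into stretches, at most $c_0+1$ in expectation. Each stretch stays in the set $X_i$ of nodes of $X$ with actions in a single $D_i$, where $i\ge1$.

The least priority $d_i$ of $D_i$ is odd. Hence a node of priority $d_i$ lies on no cycle inside $X_i$. Each strongly connected component $Y$ of $X_i$ is therefore of one of two kinds:

- a single node without a loop;
- a set of nodes using only actions of $D_i$ whose sources have priority above $d_i$.

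In the second case the actions form a proper subset of $D$. By induction, $Y$ is left in expected time at most $c'|Y|$ in both cases, for a constant $c'$.

A stretch never re-enters a component that it has left. Its conditional expected length is thus at most $c'|X|$. Take $c_D=c_0+(c_0+1)c'$. ∎

**Setup.** Delete from $M$ all states and actions that occur in no sure controller. From each remaining state, fix one sure controller as a *fallback*.

Let $\mathcal S$ be the finite family of ECs that arise as the action set of a BSCC of a sure controller. For each $U\in\mathcal S$, fix such a BSCC $B_U$. These ECs play the role of the super-good ECs of [6], and our use of time-outs also follows [6].

Call $U\in\mathcal S$ *fast* if its critical actions contain a good EC, and *slow* otherwise. Put
$$V_{\rm all}=V(\mathcal S,g),\qquad V_{\rm fast}=V(\{U\in\mathcal S:U\text{ fast}\},g).$$
Stopping on entry to a BSCC shows that $v^{\rm s}\le V_{\rm all}$.

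**Upper bounds.** Fix $U\in\mathcal S$, a state $z$ of least priority in $U$, and an integer $\ell\ge1$. If $U$ is fast, let $K$ be a good EC of critical actions. Otherwise, let $K$ be any critical class. Let $y$ be a state of least priority in $K$. We use three phases.

1. *Recover.* Run $B_U$, from a fixed node over the current state, until the play is at $z$. Then go to Approach.
2. *Approach.* For $n$ steps, steer to $S(K)$ within $U$, playing actions of $K$ once there. Go to Work if the play is then in $S(K)$, and to Recover otherwise.
3. *Work.* Steer to $y$ within $K$, playing a fixed action of $K$ at $y$. If $U$ is slow, go to Recover after $\ell$ steps. If $U$ is fast, go to Recover once $\ell$ consecutive steps pass without a visit to $y$.

This module has width $\ell+O(1)$. Every path in it satisfies parity, because one of the following holds:

- The path completes Recover infinitely often. Then it visits $z$ infinitely often while staying in $U$.
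- The path eventually stays in Recover. Then it follows $B_U$, which is part of a sure controller.
- The path eventually stays in Work. Then $U$ is fast, and the path visits $y$ infinitely often while staying in the good EC $K$.

Recover has expected length $O(1)$, and Approach succeeds with probability at least $\eta^n$. So the expected time between two Work phases is $O(1)$.

A slow Work phase lasts $\ell$ steps. In a fast one, any given window of $\ell$ steps misses $y$ with probability at most $\delta=(1-\eta^n/2)^{\lfloor\ell/n\rfloor}$. The phase therefore ends within $t$ steps with probability at most $t\delta$, and its expected length is at least $1/(4\delta)$.

Work uses only critical actions. By Lemma 2, the loss of the module is $O(1/\ell)$ if $U$ is slow and $2^{-\Omega(\ell)}$ if $U$ is fast.

Now follow an optimal deterministic memoryless proper stopping policy for at most $\ell$ steps. If it stops at $U$, enter the module of $U$. Otherwise switch to the fallback; this has probability $2^{-\Omega(\ell)}$. The resulting controller is sure and has width $O(\ell)$.

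Using all of $\mathcal S$, we obtain value at least $V_{\rm all}-O(1/\ell)$. Using only the fast ECs, we obtain value at least $V_{\rm fast}-2^{-\Omega(\ell)}$. Hence $v^{\rm s}=V_{\rm all}$, which is rational, and $L^{\rm s}(m)=O(1/m)$. If $V_{\rm fast}=V_{\rm all}$, then $L^{\rm s}(m)\le2^{-\Omega(m)}$.

**Lower bound when $V_{\rm fast}<V_{\rm all}$.** Let $B$ be a BSCC of a sure controller of width at most $m$, and suppose its action set $U$ is slow. Apply Lemma 9 to the critical actions of $U$. Each run of consecutive critical actions in $B$ has expected length $O(m)$. So non-critical actions have stationary frequency $\Omega(1/m)$. By Lemma 2, $\mathrm{gain}(B)\le g(U)-c/m$ for a constant $c>0$.

Argue as in (4), with penalty $c/m$ on the slow ECs. There are finitely many deterministic memoryless proper stopping policies. Each of them is suboptimal for $g$ or stops at a slow EC with positive probability. Thus $L^{\rm s}(m)=\Omega(1/m)$.

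**Lower bound when $V_{\rm fast}=V_{\rm all}$.** Let $\Delta$ be a common denominator of all probabilities and rewards. Consider a controller of width at most $m$, so with at most $nm$ nodes. Cramer's rule and Hadamard's inequality give two bounds:

- The stationary distribution of a BSCC with $b$ nodes has a common denominator at most $(3\Delta)^b$.
- If there are $t$ transient nodes, the absorption probabilities have a common denominator at most $(2\Delta)^t$.

So the value of the controller is a rational with denominator at most $\Delta(3\Delta)^{nm}$. Since $v^{\rm s}$ is a fixed rational, $L^{\rm s}(m)$ is either zero or at least $2^{-O(m)}$. It is nonnegative and nonincreasing in $m$. Hence it is either eventually zero or $2^{-\Theta(m)}$. ∎

Both nonzero cases occur in the synthesis setting. Take uniform inputs and pay 1 for every output other than 0, and consider two specifications. In both, $v^{\rm s}=1$.

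- For "output 0 infinitely often", a sure controller must output 0 at least once in every $nm+1$ steps. So $L^{\rm s}(m)=\Theta(1/m)$. In particular, Theorem A does not extend to sure satisfaction.
- For "infinitely often, output 0 or read the letter $\sigma_0$", it suffices to output 0 after $m$ consecutive inputs other than $\sigma_0$. Every BSCC of a sure controller must still output 0 somewhere. So $L^{\rm s}(m)=2^{-\Theta(m)}$.
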